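\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\newcommand{\Hck}{\mathcal{H}\mathrm{ck}}
\newcommand{\AHck}{\mathcal{AH}\mathrm{ck}}
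\newcommand{\HHom}{\mathscr{H}\mathrm{om}}
\newcommand{\RHom}{R\mathrm{Hom}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\ULA}{\mathrm{ULA}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{\Large Derived Satake categories with several legs over close local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bando proved that the derived Satake categories at a point agree in equal and mixed characteristic. We extend this to any number of moving legs, compatibly with fusion. For $n$-close local fields, the derived Satake categories on the Fargues--Fontaine curves agree on the objects whose monodromy is trivial on the $n$-th ramification group. Conversely, the category with two legs recovers the ramification filtration. Hence the bound $n$ is sharp, and the whole category, with its Weil group representations, determines the local field.
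\end{abstract}

\section{Introduction}
Local fields of different characteristics share much of their arithmetic, and one would like to know exactly how much. For Hecke categories, the first answer is due to Bando \cite{Ban23}. Let $G$ be a split reductive group and $k=\overline{\FF}_q$. Let $\Lambda$ be a ring killed by a power of $\ell\neq p$, an algebraic extension of $\mathbb{Q}_\ell$, or the ring of integers of such an extension. Bando constructs a monoidal equivalence
\begin{equation}\label{eqn:Bando}
D^{\ULA}(\Hck^{\mathrm{eq}}_{G,\Spec k},\Lambda)\simeq D^{\ULA}(\Hck^{\mathrm{Witt}}_{G,\Spec k},\Lambda)
\end{equation}
and its analogue at Iwahori level. He also shows that (\ref{eqn:Bando}) is symmetric monoidal on flat perverse sheaves.

These categories describe modifications of $G$-bundles at one fixed point. The Hecke operators of Fargues and Scholze \cite{FS} involve several moving points, called legs, which can collide and which carry monodromy. We extend (\ref{eqn:Bando}) to this setting and determine how much monodromy can be allowed.

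For a local field $F$ with residue field $\FF_q$ and a finite set $I$, let $\Hck^I_F\to(\Div^1_F)^I$ be the local Hecke stack of \cite[Chapter VI]{FS}. The category $D^{\ULA}(\Hck_F^I,\Lambda)$ is monoidal under convolution and functorial in $I$; these two structures together encode fusion. The constant term of an object is a locally constant complex on $(\Div_F^1)^I$, so its cohomology is a representation of $W_F^I$, where $W_F$ is the Weil group. Let $W_F^v$ be the upper ramification filtration, with $W_F^\infty=1$, and let
\[
\cS^n_F(I,\Lambda)\subset D^{\ULA}(\Hck^I_F,\Lambda)
\]
be the full subcategory where $(W_F^n)^I$ acts trivially on this cohomology. A representation $V$ of $(W_F/W_F^n)^I$ gives an object $V\otimes\mathbf{1}$ of it. We call a family of monoidal functors $\cS^n_F(I,\Lambda)\to\cS^n_{F'}(I,\Lambda)$ \emph{compatible} with an isomorphism $W_F/W_F^n\cong W_{F'}/W_{F'}^n$ if it intertwines the monoidal functors $V\mapsto V\otimes\mathbf 1$.

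Recall that $F$ and $F'$ are \emph{$n$-close} if $\cO_F/\mathfrak m_F^n\cong\cO_{F'}/\mathfrak m_{F'}^n$. In this case Deligne \cite{Del} constructed an isomorphism $W_F/W_F^n\cong W_{F'}/W_{F'}^n$. Our main theorem lifts it to Hecke categories.

\begin{thm}[Theorem \ref{thm:mainbody}]\label{thm:main}
Let $n\geq1$, and let $F$ and $F'$ be $n$-close. There are equivalences of monoidal stable $\infty$-categories
\[
\cS^n_F(I,\Lambda)\simeq\cS^n_{F'}(I,\Lambda),
\]
natural in the finite set $I$. They are compatible with Deligne's isomorphism and preserve flat perverse sheaves.
\end{thm}

A $p$-adic field of absolute ramification index $e$ is $e$-close to $\FF_q((t))$. In particular, the tame part is always the same as in equal characteristic.

There is also a version over the rings of integers, in which legs may run into the closed point. Let $\Hck^I_{\cO_F}$ be the Hecke stack over $(\Spd\cO_{\breve F})^I$, and let $\AHck^I_{\cO_F}$ be its variant with Iwahori level at the closed point. Write $\cC^n(-)$ for the complexes that are constructible for the natural stratification, with monodromy of level $n$ (Definition \ref{defi:cons}).

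\begin{thm}[Theorem \ref{thm:intbody}]\label{thm:int}
If $F$ and $F'$ are $n$-close, there are equivalences
\[
\cC^n(\Hck^I_{\cO_F})\simeq\cC^n(\Hck^I_{\cO_{F'}}),\qquad
\cC^n(\AHck^I_{\cO_F})\simeq\cC^n(\AHck^I_{\cO_{F'}}),
\]
natural in $I$ and compatible with convolution and with the gluing functors between strata. Over the closed point they give (\ref{eqn:Bando}) and its Iwahori analogue.
\end{thm}

The abelian Satake category only involves $W_F$ as a topological group. One might hope that the same holds for the derived category, or at least that the bound in Theorem \ref{thm:main} can be relaxed. Both hopes fail.

\begin{thm}[Theorem \ref{thm:convbody}, Corollary \ref{cor:sharp}]\label{thm:conv}
Let $G\neq1$ and $n\in\{1,2,\ldots,\infty\}$. Suppose that there are monoidal equivalences $\cS^n_F(I,\Qlb)\simeq\cS^n_{F'}(I,\Qlb)$ for $|I|\leq2$, natural in $I$ and compatible with an isomorphism $\alpha\colon W_F/W_F^n\cong W_{F'}/W_{F'}^n$. Then $\alpha$ preserves the ramification filtration. Consequently:
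\begin{enumerate}
\item if $n=\infty$, then $F\cong F'$;
\item for every finite $n$ and every $p>n+1$, Theorem \ref{thm:main} fails with $\cS^{n+1}$ in place of $\cS^n$, whichever isomorphism of Weil group quotients is used.
\end{enumerate}
\end{thm}

The starting point of the proof is Bando's idea of putting two discrete valuation rings into one family over a perfect base. We apply $\Spd$ to such a family and obtain a family of discs on which legs can move. Deligne's argument spreads out Galois covers of level $n$, and constructible sheaves on the Hecke stacks turn out to be constant in the family. This gives Theorem \ref{thm:int}. Frobenius moves the parameter, so these discs do not give a family of Fargues--Fontaine curves. To prove Theorem \ref{thm:main} we cut $\Div^1$ into annuli, deform each annulus separately, and glue over all choices of cuts. For Theorem \ref{thm:conv}, we show that a cup product on the complement of the diagonal in $(\Div^1)^2$ computes the difference of the slopes of two Galois representations.

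Bando's theorem has been extended in other directions. Yun and Zhu \cite{YZ} treat tamely ramified groups and monodromic sheaves, and Bartling and \c{C}ilo\u{g}lu \cite{BC} treat motives at parahoric level. Both papers work at one fixed point. Bando \cite{Ban26} gives a spectral description of the category with one leg, which covers the case $|I|=1$, $\Lambda=\Qlb$ of Theorem \ref{thm:main}. Li-Huerta \cite{LH} studies Fargues--Fontaine curves in profinite families of close fields, and compares $L$-parameters when the fields are sufficiently close. For $D$-modules, the category with several legs is described by Campbell and Raskin \cite{CR}. We treat only split groups, and we do not give a spectral description. We also do not know whether, at finite level, every filtered isomorphism $\alpha$ comes from an equivalence.

\subsection*{Notations}
All local fields have residue field $\FF_q$ and arbitrary characteristic. We write $\breve F$ for the completed maximal unramified extension and $W_F^0$ for the inertia group. The group $G$ is split, connected and reductive over $\ZZ$, with maximal torus and Borel subgroup $T\subset B$. Its Weyl group is $W_0$, with longest element $w_0$. Its extended affine Weyl group is $\wt W$, with length function $l$.

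Until the end of \S\ref{scn:main}, the ring $\Lambda$ is killed by a power of $\ell$. The categories $\cS^n_F(I,\Lambda)$ for other coefficients are defined by taking the $\ell$-adic limit, inverting $\ell$, and taking the union over finite extensions of $\mathbb Q_\ell$. We omit Tate twists except over $\Div^1$, where $(1)$ is the cyclotomic character.

For a small v-stack $Z$, let $D(Z)$ be the $\infty$-category $D_{\text{\'et}}(Z,\Lambda)$ of \cite{Sch}. All functors are derived, and ``smooth'' means $\ell$-cohomologically smooth. We use the following facts from \cite[\S IV.2]{FS}. Complexes that are universally locally acyclic (ULA) for $f\colon Z\to S$ are stable under cones, base change, proper pushforward, smooth pullback and the relative Verdier dual $\DD$. For such a complex $P$, the dual $\DD P$ commutes with base change, and
\begin{equation}\label{eqn:ULA1}
P\otimes f^*N\cong\HHom(\DD P,f^!N).
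\end{equation}
It follows that for every $u\colon S'\to S$ and $N\in D(S')$,
\begin{equation}\label{eqn:ULA2}
P\otimes f^*u_*N\cong u_*(u^*P\otimes f^*N).
\end{equation}

\section{Families of discs}
\subsection{Definition of the family}
\begin{defi}
A \emph{disc} over a perfect ring $A$ is a ring $\cO$ with a non-zero-divisor $t$ such that $\cO$ is $t$-adically complete and $\cO/t=A$.
\end{defi}
Every element of a disc has a unique Teichm\"uller expansion $\sum[a_i]t^i$. Expanding $p$ gives
\[
\cO=W(A)[[t]]/(p-h),\qquad h=\sum_{i\geq1}[h_i]t^i.
\]
Conversely, every such $h$ defines a disc, because $(t,p-h)$ is a regular sequence. For a perfect $A$-algebra $R$, put $\cO_R=W(R)[[t]]/(p-h)$.

Fix $n$-close fields $F,F'$, an isomorphism of their truncated valuation rings, and uniformizers $\pi,\pi'$ which correspond under it. Write $p=\sum[c_i]\pi^i$ in $\cO_F$ and $p=\sum[c'_i]\pi'^i$ in $\cO_{F'}$. Then $c_i=c_i'$ for $i<n$. From now on put
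\[
A=\FF_q[a^{1/p^\infty}],\qquad h_i=(1-a)c_i+ac_i',\qquad
\breve A=A\otimes_{\FF_q}k,\qquad\breve\cO=\cO_{\breve A}.
\]
The fibers of $\cO$ at $a=0$ and $a=1$ are $\cO_F$ and $\cO_{F'}$. The family is constant modulo $t^n$:
\[
\breve\cO/t^n=W(\breve A)\otimes_{W(k)}\cO_{\breve F}/\pi^n.
\]

\subsection{Galois covers}
A finite Galois extension $L/\breve F$ with group $\Gamma$ has \emph{level $n$} if the ramification group $\Gamma^n$ is trivial. The next lemma is the argument of Krasner and Deligne \cite{Del}, carried out over $\breve A$.

\begin{lemm}\label{lemm:Deligne}
There is a functor $L\mapsto\cO^L$ from extensions of level $n$ to finite free $\breve\cO$-algebras with the following properties. The ring $\cO^L$ is a disc over $\breve A$, its fiber at $0$ is $\cO_L$, and $\cO^L[1/t]$ is a $\Gamma$-torsor over $\breve\cO[1/t]$. The functor is also defined on embeddings that are semilinear for a power of the Frobenius of $k/\FF_q$. Taking the fiber at $1$ gives an equivalence with the extensions of $\breve F'$ of level $n$.
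\end{lemm}
\begin{proof}
Choose a uniformizer $s$ of $L$, with minimal polynomial $P=T^e+\pi\sum_{i<e}b_iT^i$. Replace $\pi$ by $t$ in the Teichm\"uller expansion of $b_i$ to get $\wt b_i\in\breve\cO$. Put $\wt P=T^e+t\sum\wt b_iT^i$ and $\cO^L=\breve\cO[s]/\wt P(s)$. Then $s^e/t=-\sum\wt b_is^i$ is a unit, so $\cO^L$ is a disc with parameter $s$. In particular it is a domain. Both $\cO^L$ and its element $s^e/t$ are constant modulo $t^n$.

For $\tau\in\Gamma$ put $i(\tau)=v_L(\tau s-s)$. Let $m$ be the largest finite value of $i$, with $m=1$ if $\Gamma=1$. Let $\gamma\colon L\to L_1$ be an embedding of degree $d$, and write $\gamma s=s_1^dy$, where $s_1$ is the chosen uniformizer of $L_1$. Consider
\[
Q(z)=\pi^{-1}P(s_1^dy+s_1^{dm}z)=\pi^{-1}\prod_{\tau\in\Gamma}(\gamma s-\gamma\tau s+s_1^{dm}z).
\]
We have $Q=s_1^cQ_0$, where $Q_0$ is integral and its reduction modulo $s_1$ has a simple root at $0$. In terms of the Herbrand function \cite[IV, \S3]{Ser},
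\[
c=d\sum_{\tau}(\min(i(\tau),m)-1)=de\,\varphi_{L/\breve F}(m-1)<den,
\]
because $L$ has level $n$. Lift $y$ to an element $\wt y\in\cO^{L_1}$ that is constant modulo $t^n$. Then $t^{-1}\wt P(s_1^d\wt y+s_1^{dm}z)$ is congruent to $Q$ modulo $(t^n)=(s_1^{den})$. After division by $s_1^c$, Hensel's lemma gives a root $z\in s_1\cO^{L_1}$, which specializes to $0$ at $a=0$.

Thus each of the $e$ roots of $P$ in $L_1$ lifts to a root of $\wt P$. There are no other roots in the domain $\cO^{L_1}$. Hence specialization $\Hom_{\breve\cO}(\cO^L,\cO^{L_1})\to\Hom_{\breve F}(L,L_1)$ is bijective. This gives functoriality. The semilinear case follows by applying the same argument to the Frobenius conjugates of $P$.

For $L_1=L$ we have $m-1\leq c<en$. So the construction shows that $\tau s-s$ is $s^{i(\tau)}$ times a unit in $\cO^L$, for every $\tau\neq1$. This proves the torsor property, and it shows that the fiber at $1$ has the same ramification filtration as $L$. The last assertion follows by exchanging $F$ and $F'$.
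\end{proof}

The resulting isomorphism $W_F/W_F^n\cong W_{F'}/W_{F'}^n$ is Deligne's. In what follows, $L$ runs through the cofinal system of $W_F$-stable extensions of level $n$.

\subsection{Cohomological smoothness}
Let $\BB=\Spd(\breve A,\breve A)$ be the closed unit ball over $\Spd k$, and let $\EE=\Spd k[[z]]$ be the open one. With the $t$-adic topologies, put
\[
X=\Spd\breve\cO,\qquad X_L=\Spd\cO^L.
\]
A point $x$ of $X$ with values in $\Spa(R,R^+)$ consists of a map $\breve A\to R^+$, an untilt $R^\sharp$, and an element $t\in R^{\sharp\circ\circ}$ with $p=h(t)$. Thus $X$ is closed in $\BB\times\Spd\ZZ_p[[t]]$. In particular, $f\colon X\to\BB$ is partially proper and representable in locally spatial diamonds, with finite $\mathrm{dim.trg}$.

The locus $t=0$ is a section $o$ of $f$, the \emph{origin}. Let $X^\circ$ be its complement. The map $X_L\to X$ is proper. It is a $\Gamma$-torsor over $X^\circ$ and an isomorphism over $o$. The rest of this subsection holds for any disc over $\breve A$, and so also for $X_L$.

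\begin{lemm}\label{lemm:xi}
The kernel of the surjection $\theta_x\colon\cO_{R^+}\to R^{\sharp+}$ is generated by a non-zero-divisor $\xi_x=t-[\varpi]\lambda$, where $\varpi$ is a pseudo-uniformizer and $\lambda\in W(R^+)$. For $(x,y)\in X\times_\BB X$, the element $\theta_x(\xi_y)$ is well defined up to a factor in $1+R^{\sharp\circ\circ}$. Its vanishing locus is the diagonal.
\end{lemm}
\begin{proof}
Choose $\varpi$ such that $\varpi^\sharp$ divides $t$, and lift the quotient to $\lambda$. Then $\cO_{R^+}/\xi_x=W(R^+)/(p-h([\varpi]\lambda))$. The element $p-h([\varpi]\lambda)$ is primitive of degree one and maps to zero in $R^{\sharp+}$. So it is a non-zero-divisor generating the kernel of $W(R^+)\to R^{\sharp+}$ \cite[\S6.2]{SW}. Hence $(\xi_x,p-h)$ is a regular sequence in $W(R^+)[[t]]$, and the first assertion follows.

Two choices of $\xi_y$ both map to the non-zero-divisor $t$ of $\cO_{R^+/R^{\circ\circ}}$. Their ratio therefore maps to $1$, which gives the second assertion. Finally, if $\theta_x(\xi_y)=0$, then $\theta_x$ factors through $\theta_y$. A primitive ideal contained in another is equal to it, so $x=y$.
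\end{proof}

Elements of $1+R^{\sharp\circ\circ}$ have unique $\ell$-power roots in that group. So $\theta_x(\xi_y)$ has a Kummer class
\[
\delta\in H^1(X\times_\BB X\setminus\text{diagonal},\Lambda).
\]

\begin{lemm}[cf.\ {\cite[Corollary IV.2.34]{FS}}]\label{lemm:retract}
There is a proper surjection $\rho\colon\BB\times\EE\to X$ over $\BB$, with $t=z^\sharp$, such that $\Lambda\to\rho_*\Lambda$ has a retraction.
\end{lemm}
\begin{proof}
Send $z\in R^{\circ\circ}$ to the untilt defined by $p-h([z])$, with $t=z^\sharp$. This identifies $\BB\times\EE$ with the limit of the covers $\rho_m$ of $X$ obtained by adjoining a $p^m$-th root of $t$. Thus $\rho$ is proper and $\rho_*\Lambda=\varinjlim\rho_{m*}\Lambda$. Each $\rho_m$ is pulled back from a finite flat map of schemes of degree $p^m$, so it has a trace. The maps $p^{-m}\mathrm{tr}$ are compatible and give the retraction.
\end{proof}

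\begin{prop}\label{prop:smooth}
The map $f\colon X\to\BB$ is smooth, and $f^!\Lambda\cong\Lambda[2]$.
\end{prop}
\begin{proof}
We use the criterion by a trace and a cycle class, as in \cite{Zav}. The trace is
\[
f_!\Lambda[2]\to f_!\rho_*\Lambda[2]=(f\rho)_!\Lambda[2]\cong\Lambda.
\]
The cycle class is the boundary of $\delta$, a map $\mathrm{diag}_!\Lambda\to\Lambda[2]$. By \cite[Theorem IV.2.23, Proposition IV.2.33]{FS}, it suffices to show that these are the counit and unit of an adjunction of kernels. That is, the cycle class must have trace $1$ along each of the two projections.

These two traces lie in $H^0(X,\Lambda)$, which is $\Lambda$ by Lemma \ref{lemm:retract}. So we can compute them over the origin. We have $\theta_{\rho(z)}(\xi_o)=z^\sharp$ and $\theta_o(\xi_{\rho(z)})=-z$. In both cases the class pulls back to the cycle class of $0\in\EE$, whose trace is $1$.
\end{proof}

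\section{Affine Grassmannians over a family of discs}
\subsection{Definition of the Hecke stacks}
Let $X^I$ be the fiber power over $\BB$. For $x=(x_i)\in X^I(R,R^+)$ put $\xi=\prod\xi_{x_i}$ and
\[
B_x^+=\cO_{R^+}[1/[\varpi]]^{\wedge\xi},\qquad B_x=B_x^+[1/\xi].
\]
The ring $B_x^+/\xi^m$ is a successive extension of the untilts $R_i^\sharp$, so these rings form v-sheaves. Repeating a leg does not change $B_x^+$. For disjoint legs, $B_x^+$ is the product of the $B^+_{x_i}$. For one leg at a geometric point, it is a complete discrete valuation ring.

Put $L^+G=G(B_x^+)$ and $LG=G(B_x)$, and form the v-quotients
\[
\Gr^I=LG/L^+G,\qquad\Hck^I=[L^+G\backslash\Gr^I].
\]
To define $\AHck^I$, add a leg fixed at $o$, and replace $L^+G$ on both sides by the preimage of $B$ under evaluation at this leg. The fibers at $a=0$ are the stacks $\Hck^I_{\cO_F}$ of \cite[\S VI.1]{FS} and $\AHck^I_{\cO_F}$. Properties of maps between such quotients are always checked on \v Cech nerves, where the maps are representable.

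A $G$-torsor over $B_x^+$ is trivial at geometric points, and hence \'etale locally, as in \cite[Proposition VI.1.7]{FS}. So Beauville--Laszlo gluing gives an embedding $\Gr^I\times_{X^I}X^J\to\Gr^J$ for every map $I\to J$.

For one leg, let $\cI\subset L^+G$ be the preimage of $B$, and put $\Fl=LG/\cI$. Each simple affine reflection $s$ gives a parahoric subgroup $\mathcal P_s\supset\cI$, with $\mathcal P_s/\cI$ a projective line over the untilt. As in \cite[\S VI.5]{FS}, it is obtained by evaluating the parahoric group scheme over $W(k)[[T]]$ at $T=\xi$. A reduced expression $w=s_1\cdots s_r\omega$ with $l(\omega)=0$ gives the Demazure map
\[
\mathcal P_{s_1}\times^{\cI}\cdots\times^{\cI}\mathcal P_{s_r}/\cI\to\Fl,\qquad(p_i)\mapsto p_1\cdots p_r\omega.
\]
Its source is a tower of projective line bundles.

\subsection{Representability and Schubert cells}
\begin{prop}\label{prop:Gr}
\begin{enumerate}
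\item For one leg, $\Fl$ and $\Gr$ are stratified by the orbits $\Fl_w$ and $\Gr_\mu$ of the sections $[w]$ and $[\mu]$, where $w\in\wt W$ and $\mu$ is a dominant cocharacter. The Demazure map is proper with image $\Fl_{\leq w}$, and it is an isomorphism over $\Fl_w$.
\item The v-sheaf $\Gr^I$ is an increasing union of closed $L^+G$-stable subsheaves that are proper and representable in spatial diamonds over $X^I$, with finite $\mathrm{dim.trg}$. On each of them $L^+G$ acts through some $G(B_x^+/\xi^m)$, and this group is smooth over $X^I$.
\end{enumerate}
\end{prop}
\begin{proof}
The locus where an element of $\xi^{-m}B_x^+/B_x^+$ vanishes is closed, since this module is an extension of the $R_i^\sharp$. Hence $\Gr^I$ and $\Fl$ are separated over the base. The Demazure maps are therefore proper, and their images are closed and proper over the base. Their behavior on geometric points is given by the Bruhat decomposition over a complete discrete valuation ring. A qcqs map that is bijective on geometric points is an isomorphism \cite[Lemma 12.5]{Sch}. So $\Fl_w$ is a tower of affine line bundles, on which $\cI$ acts transitively. The $W_0$-translates of the open $\cI$-orbit cover $\Gr_\mu$. This proves (1).

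The twisted products of the spaces $\Gr_{\leq\mu_i}$ at the legs $x_i$ are proper over $X^I$. Finite unions of their images in $\Gr^I$ are closed, proper and $L^+G$-stable. They exhaust $\Gr^I$ by the Cartan decomposition. Let $Z$ be one of them. Using a faithful representation and rescaling, a point of $Z$ is determined by a lattice $M$ with $\xi^mM_0\subset M\subset M_0=(B_x^+)^r$, for a fixed $m$. In particular, the action factors through $G(B_x^+/\xi^m)$.

Let $B_\dR^+$ be the completion of $W(R^+)[1/[\varpi]]$ along the sum of the untilts $R_i^\sharp$. It maps to $B_x^+$. Over $B_\dR^+$, the module $B_x^+/\xi^m$ is generated by the $t^j$ with $j<m|I|$. As an extension of the $R_i^\sharp$, it is perfect of projective dimension at most $1$ and commutes with derived base change. The same holds for $M_0/M$, because
\[
M_0/M\oplus(M_0/M)[1]\cong\mathrm{cone}(M/\xi^mM\to M_0/\xi^mM_0).
\]
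Put $N=mr|I|$. The kernel of $(B_\dR^+)^N\to M_0/M$ is thus a finite projective lattice, compatible with base change, and it determines $M$. This injects $Z$ into the pullback to $X^I$ of a bounded part of the Beilinson--Drinfeld Grassmannian of $\GL_N$ over $(\Spd\ZZ_p)^I$. That bounded part has the required properties \cite[\S VI.2]{FS}, and a proper injection is a closed immersion.

Finally, $B_x^+/\xi^m$ is a tower of affine line bundles over $X^I$. The big cell of $G(B_x^+/\xi^m)$ is open in a power of this tower, and its translates under $G(W(k))$ form an open cover. This proves smoothness.
\end{proof}

\begin{lemm}\label{lemm:stab}
Let $S$ be a small v-sheaf with finitely many maps to $X$. Let $K\to S$ be a product of stabilizers of sections $[w]$ or $[\mu]$ at these legs.
\begin{enumerate}
\item Pullback along $[S/K]\to S$ is an equivalence on \'etale sheaves.
\item For a $\Lambda$-module $M$, the complex $R\Gamma([S/K],M)$ is a totalization of complexes $R\Gamma(S,Q^m\otimes M)$. Here $Q^m$ lies in the triangulated category generated by $\Lambda$, and this description is compatible with base change.
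\end{enumerate}
\end{lemm}
\begin{proof}
The kernel of $G(B_x^+)\to G(R^\sharp)$ is the product of its intersections with $T$ and the root groups. So $K$ is an extension of a finite-dimensional group $H$ by an inverse limit of extensions of vector groups, as in \cite[Proposition VI.2.4]{FS}. Each factor of $H$ is a parabolic subgroup, or a product of $T$ and root groups, over an untilt. By \cite[Proposition VI.4.1]{FS} we can replace $K$ by $H$.

The map $g\colon H^m\to S$ is smooth with connected geometric fibers, and it is paved by products of affine spaces and split tori. Hence $g_*g^*N=Q^m\otimes N$, where $Q^m$ is the dual of $g_!g^!\Lambda$, and $\mathcal H^0(g_*g^*N)=N$ for a sheaf $N$. Both assertions follow by descent along $S\to[S/H]$.
\end{proof}

\section{Derived categories for the Hecke stacks}
\subsection{Convolution products}
Write $D(-)^\bd$ for complexes with bounded support. Convolution $\star$ makes $D(\Hck^I)^\bd$ monoidal. A map $I\to J$ gives a monoidal functor, by pullback and extension by zero along
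\[
\Hck^I\leftarrow[L^+G\backslash(\Gr^I\times_{X^I}X^J)]\hookrightarrow\Hck^J.
\]
The same holds for $\AHck^I$. These are the constructions of \cite[\S\S VI.8--VI.9]{FS}, made coherent by the six-functor formalism \cite{HM}. They use only pullbacks, tensor products and proper pushforwards. So they commute coherently with base change.

Consider one leg, and put $\Delta_w=j_{w!}\Lambda$ on $[\cI\backslash\Fl]$. A complex on this stack is \emph{Tate} if it lies in the triangulated category generated by the $\Delta_w$. A complex on the spherical Hecke stack is Tate if its pullback to $[\cI\backslash\Fl]$ is.

\begin{lemm}[cf.\ {\cite[\S\S VI.5--VI.6]{FS}}]\label{lemm:Tate}
Tate complexes are ULA over $X$. Let $j$ and $j'$ be inclusions of Schubert cells, both at Iwahori level or both at spherical level. Then $j_*\Lambda$ and $j_!\Lambda\star j'_!\Lambda$ are Tate. After any base change $S\to X$, we have $j_*N\cong(j_*\Lambda)|_S\otimes N$ for $N\in D(S)$.
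\end{lemm}
\begin{proof}
Let $\Lambda_s$ be the constant sheaf on $\mathcal P_s/\cI$. There is a triangle $\Delta_s\to\Lambda_s\to\Delta_1$, and $\Delta_s\star\Lambda_s\cong\Lambda_s[-2]$. Also $\Delta_w\star\Delta_{w'}\cong\Delta_{ww'}$ when the lengths add. So Tate complexes at Iwahori level are stable under convolution.

By induction on length, they are also generated by the pushforwards of $\Lambda$ along the Demazure maps. These are ULA and self-dual up to shift. Hence Tate complexes are ULA and stable under $\DD$. This carries over to the spherical level, since $\Fl\to\Gr$ is a flag bundle.

For a cell of dimension $d$, formula (\ref{eqn:ULA1}) gives $j_*N\cong\DD(j_!\Lambda)[-2d]\otimes N$. Finally, the pullback of $j_{\mu!}\Lambda\star\cF$ to Iwahori level is an extension of the convolutions of the $\Delta_w$ with the pullback of $\cF$. Here $w$ runs over the minimal representatives of $W_0\mu W_0/W_0$.
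\end{proof}

\subsection{Configuration spaces}\label{ssc:conf}
Fix a complete algebraically closed nonarchimedean field $C/k$ and a pseudo-uniformizer $\varpi\in C$. A subscript $C$ denotes the product with $\Spd C$. Evaluation at rank one generalizations gives a continuous map
\[
r=\log_q\bigl(\log|t|/\log|\varpi^\sharp|\bigr)\colon|X_C^\circ|\to\RR.
\]
For a bounded open interval $\beta$, we call $X_\beta=r^{-1}(\beta)$ an \emph{annulus}.

We treat two kinds of families $Y\to\BB_Y$ at the same time:
\begin{enumerate}
\item[(a)] $Y=X$ and $\BB_Y=\BB$;
\item[(b)] $\BB_Y=\BB_C^m$, and $Y$ is a finite disjoint union of annuli, each pulled back along a map $\BB_C^m\to\BB_C$.
\end{enumerate}
Put $\Hck_Y^I=\Hck^I$ in case (a). In case (b), define $\Hck_Y^I\to Y^I$ using the product, over the components of $Y$, of the rings $B^+$ attached to the legs in that component. Let $Y_L\to Y$ be the pullback of $X_L$. Let $b$ be a $k$-point of $\BB_Y$ in case (a) and a $C$-point in case (b). We write $(-)_b$ for the fiber and $b^*$ for restriction to it.

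We stratify $Y^I$ by specifying which legs coincide, which lie at the origin, and which component contains each leg. Let $U$ be a stratum with $d$ distinct legs away from the origin. It is open in a closed subspace $\overline U\subset Y^I$ isomorphic to a component of $Y^d$. Let $\wt U\subset Y_L^d$ be its preimage, a torsor under the product of $d$ copies of $\Gamma$. Let $\wt u\colon\wt U\to Y^I$ be the projection.

\begin{lemm}\label{lemm:base}
Let $M$ be a $\Lambda$-module.
\begin{enumerate}
\item The complex $\wt u_*M$ commutes with $b^*$. Its pullback to the cover $\wt U'$ of any stratum lies in the triangulated category generated by $M$.
\item We have $H^0(\wt U,M)=M$ and $R\Gamma(\wt U,M)\cong R\Gamma(\wt U_b,M)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $Z$ be the component of $Y_L^d$ over $\overline U$, and let $j\colon\wt U\to Z$ be the inclusion. The complement of $\wt U$ is the union of the loci $y_i=\gamma y_{i'}$ and $y_i=o$. The group $\Gamma$ fixes the origin and acts freely elsewhere. So every nonempty intersection $i\colon Z'\to Z$ of these loci is a component of some $Y_L^{d'}$. We include $Z'=Z$.

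The sheaf $j_!\Lambda$ has a finite resolution by sums of the sheaves $i_*\Lambda$. By Proposition \ref{prop:smooth},
\[
\HHom(i_*\Lambda,M)\cong i_*M[-2(d-d')],
\]
compatibly with $b^*$. Hence $j_*M=\HHom(j_!\Lambda,M)$ commutes with $b^*$ and lies in the triangulated category generated by the $i_*M$. The map $Z'\to Y^I$ is proper, and over a stratum $U'$ it is a finite union of copies of $\wt U'$. This proves (1).

By Lemma \ref{lemm:retract}, the map $R\Gamma(Z',M)\to R\Gamma(Z'_b,M)$ is a retract of $R\Gamma(\BB_Y\times E,M)\to R\Gamma(E,M)$, where $E$ is a product of open discs or annuli. This is an isomorphism because the ball is acyclic. The second assertion of (2) follows, and we also get $H^0(Z,M)=M$. The complement of $\wt U$ in $Z$ is stratified by smooth spaces of smaller dimension. So cohomology with supports in it vanishes below degree $2$, and $H^0(\wt U,M)=M$.
\end{proof}

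\subsection{Constructible complexes}
Let $Z$ be $\Hck_Y^I$ or $\AHck^I$. Over a stratum $U$ of the base, $Z$ is a product of Hecke stacks with one leg. The \emph{strata} of $Z$ are the products of Schubert cells over the various $U$. They can be enumerated so that the initial segments are closed and exhaust the bounded substacks.

A stratum has the form $\Sigma=[U/K]$, with $K$ as in Lemma \ref{lemm:stab}. It has a finite Galois cover $\wt\Sigma=[\wt U/K]$. Both $\wt\Sigma$ and $\wt\Sigma_b$ are connected, by Lemma \ref{lemm:base}.

Call a sheaf on a connected stack \emph{unipotent} if it has a finite filtration with constant graded pieces. Constant sheaves form a full subcategory closed under kernels and cokernels. By the snake lemma and induction on the lengths of the filtrations, unipotent sheaves are closed under kernels, cokernels and extensions.

\begin{defi}\label{defi:cons}
Let $\cC_L(Z)\subset D(Z)^\bd$ consist of the complexes whose cohomology sheaves are unipotent on every $\wt\Sigma$. We call them \emph{constructible}; no finite generation is imposed. Put $\cC^n(Z)=\bigcup_L\cC_L(Z)$. We use the same notation for fibers of $Z$ and for locally closed unions of strata. The superscripts $+$ and $-$ denote complexes bounded below and above.
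\end{defi}

By Lemma \ref{lemm:stab}(1), constructibility can be tested on the sections $\wt U\to\wt\Sigma$.

\begin{lemm}\label{lemm:stable}
The categories $\cC_L^-(Z)$ are stable under convolution. The functors attached to maps $I\to J$ preserve constructibility.
\end{lemm}
\begin{proof}
The second assertion is immediate on the sections. For the first, we work over one $\wt U$. Convolution with fixed supports has finite cohomological dimension. So by d\'evissage we may take the two complexes to be $j_!M$ and $j'_!M'$, where $j,j'$ are products of cells and $M,M'$ are modules. Their convolution is $(j_!\Lambda\star j'_!\Lambda)\otimes M\otimes M'$. This is constructible by Lemma \ref{lemm:Tate}.
\end{proof}

\section{The comparison over the rings of integers}
We keep the notation $Z$, and write $\wt\jmath\colon\wt\Sigma\to Z$ for the natural map.

\begin{prop}\label{prop:push}
For every stratum $\Sigma$ and every $\Lambda$-module $M$, the complex $\wt\jmath_*M$ is constructible and commutes with $b^*$.
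\end{prop}

\begin{prop}\label{prop:rigid}
The functor $b^*\colon\cC_L(Z)\to\cC_L(Z_b)$ is an equivalence. The same holds for every locally closed union of strata $j\colon Z'\to Z$. On $\cC_L^+(Z')$, the functor $j_*$ preserves constructibility and commutes with $b^*$.
\end{prop}

We first show that Proposition \ref{prop:push} for a given $Z$ implies Proposition \ref{prop:rigid} for that $Z$. We then treat the spherical case and use it to treat the Iwahori case.

\begin{proof}[Proposition \ref{prop:push} implies Proposition \ref{prop:rigid}]
By Lemmas \ref{lemm:stab}(2) and \ref{lemm:base}(2), we have $R\Gamma(\wt\Sigma,M)\cong R\Gamma(\wt\Sigma_b,M)$. Since
\[
\RHom_{\wt\Sigma}(M',M)=\RHom_\Lambda(M',R\Gamma(\wt\Sigma,M)),
\]
the functor $b^*$ is fully faithful on bounded complexes with unipotent cohomology on $\wt\Sigma$. It is essentially surjective because constant sheaves generate. The boundedness condition can be dropped, since the standard t-structures are left and right complete. Galois descent then gives $\cC_L(\Sigma)\simeq\cC_L(\Sigma_b)$.

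Let $j_\Sigma\colon\Sigma\to Z$ be the inclusion, and let $\cG\in\cC_L^+(\Sigma)$. By descent, $j_{\Sigma*}\cG$ is the totalization of finite sums of copies of $\wt\jmath_*(\cG|_{\wt\Sigma})$. Each cohomology sheaf involves only finitely many terms, and only finitely many cohomology sheaves of $\cG$. So $j_{\Sigma*}\cG$ is constructible and commutes with $b^*$.

By induction on the support, every object of $\cC_L^+(Z)$ is a finite extension of such complexes $j_{\Sigma*}\cG$. The identity $\RHom(\cF,j_{\Sigma*}\cG)=\RHom(j_\Sigma^*\cF,\cG)$ now shows that $b^*$ is fully faithful on $\cC_L^+(Z)$. Its image is closed under extensions and contains the extensions by zero from strata. So it is an equivalence on $\cC_L^+$, and on $\cC_L$ by left completeness.

The pushforward of $M$ from $\wt\Sigma$ to $Z'$ is $j^*\wt\jmath_*M$, so the same argument applies to $Z'$. The assertion on $j_*$ holds on the pushforwards from strata, which generate $\cC_L^+(Z')$.
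\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:push} for $\Hck_Y^I$]
Let $\Sigma$ lie over $U$ and have types $\mu_1,\ldots,\mu_d$ at the distinct legs. Over $\overline U$, let $\nabla$ be the convolution of the complexes $j_{\mu_i*}\Lambda$ placed at these legs. It is the proper pushforward of a twisted exterior product of ULA complexes, so it is ULA over $\overline U$. It is constructible by Lemmas \ref{lemm:Tate} and \ref{lemm:stable}.

Apply Lemma \ref{lemm:Tate} to one factor at a time. It shows that the pushforward of $M$ from $\wt\Sigma$ to the Hecke stack over $\wt U$ is $\wt u^*\nabla\otimes M$. Hence
\[
\wt\jmath_*M\cong\wt u_*(\wt u^*\nabla\otimes M)\cong\nabla\otimes\wt u_*M.
\]
The second isomorphism can be checked on the Grassmannian, by smooth base change, Proposition \ref{prop:Gr}(2) and \cite[Proposition VI.4.1]{FS}. There it is (\ref{eqn:ULA2}). The same formula holds on the fiber, so Lemma \ref{lemm:base}(1) finishes the proof.
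\end{proof}

For the Iwahori case, let $\psi$ be the map that forgets the two flags. It goes from $\AHck^I$ to the restriction of $\Hck^{I\sqcup\{0\}}$ to $x_0=o$. For $y,z\in\wt W$, regard $\Delta_y$ and $\Delta_z$ as objects on $\AHck^I$ via $\emptyset\to I$, and put
\[
\Pi_{y,z}(\cF)=\psi_*(\Delta_y\star\cF\star\Delta_z).
\]
These functors have finite amplitude and commute with base change. They also commute with $*$-pushforward along maps of bases. This follows from (\ref{eqn:ULA2}), since $\Delta_z$ and $\Delta_{y^{-1}}$ are ULA. The complex $\psi^*\psi_*\cF$ is an extension of the $\Delta_v\star\cF\star\Delta_{v'}$ with $v,v'\in W_0$. Hence $\Pi_{y,z}$ preserves constructibility.

\begin{lemm}\label{lemm:detect}
Let $\cF$ be a complex with bounded support on $\AHck^I$ or on its fiber. If all $\Pi_{y,z}(\cF)$ are constructible, then so is $\cF$. If they all vanish, then so does $\cF$.
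\end{lemm}
\begin{proof}
First we show that for every $w\in\wt W$ there are $y,z$ such that the lengths add in the product $w^+=w_0ywzw_0$. Choose a translation $\lambda$ in the same coset of the affine Weyl group as $w$, deep in the Weyl chamber containing the alcove of $w$. Every wall separating the base alcove from that of $w$ separates it from all alcoves with vertex $\lambda$. So if $wz$ is the shortest element of $\lambda W_0$, the lengths add in $wzw_0$. Applying this to $(wzw_0)^{-1}$ gives $y$.

We work over a stratum of the base and fix the types $\mu$ at the legs away from the origin. Suppose that $\cF$ vanishes on the cells $(w',\mu)$ with $l(w')>l(w)$. A chain of flags with successive relative positions $v,y,w',z,v'$, where $v,v'\in W_0$ and $l(w')\leq l(w)$, can have total position $w^+$ only if $v=v'=w_0$ and $w'=w$. In that case the chain is determined by its ends. By proper base change,
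\[
[w^+,\mu]^*\psi^*\Pi_{y,z}(\cF)\cong[w,\mu]^*\cF.
\]
Thus $\cF$ is constructible, or zero, on the cells of maximal length. Replace $\cF$ by the cone of the map from the extension by zero of its restriction to these cells. The hypothesis is preserved, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:push} for $\AHck^I$]
Let $\Sigma$ lie over $u\colon U\to X^I$. Write $\wt\jmath_*M=u_*\cG$, where $\cG$ is the pushforward of $M$ to the part of $\AHck^I$ over $U$. By Lemma \ref{lemm:Tate}, $\cG$ is bounded and constructible, and it commutes with $b^*$. We have $\Pi_{y,z}(u_*\cG)\cong u_*\Pi_{y,z}(\cG)$. By Proposition \ref{prop:rigid} in the spherical case, this complex is constructible and commutes with $b^*$. Now apply Lemma \ref{lemm:detect} to $u_*\cG$ and to the cone of $b^*u_*\cG\to u_*b^*\cG$.
\end{proof}

\begin{thm}\label{thm:intbody}
There are equivalences $\cC^n(\Hck^I_{\cO_F})\simeq\cC^n(\Hck^I_{\cO_{F'}})$, natural in $I$, exact for the standard t-structures, and monoidal on complexes bounded above. They extend to all locally closed unions of strata. For the inclusion $j$ of such a union, they commute with $j^*$ and $j_!$, and with $j_*$ on complexes bounded below. The same holds for $\AHck^I$. Over the closed point, they restrict to equivalences between the categories of all ULA complexes.
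\end{thm}
\begin{proof}
Apply Proposition \ref{prop:rigid} with $Y=X$ at $b=0$ and $b=1$, and take the union over $L$. With Lemma \ref{lemm:stable}, this proves everything but the last sentence.

Every sheaf on $\Spd k$ is constant. So over the closed point every complex with bounded support is constructible. Such a complex is ULA exactly when its stalks at the sections $[\mu]$, or $[w]$, are perfect; see \cite[Proposition VI.6.5]{FS} and its proof. The equivalence preserves these stalks, since complexes with unipotent cohomology on $\BB$ are constant.
\end{proof}

Over $\Spd k$, the ULA categories agree with those of the corresponding perfect stacks \cite[Appendix A]{AGLR}. So the case $n=1$, $F'=\FF_q((t))$ contains \cite[Theorems 1.1 and 1.3]{Ban23}.

\section{The proof of the main theorem}\label{scn:main}
\subsection{Gluing along annuli}\label{ssc:glue}
The spaces $X$ and $\Hck^I$ are defined over $\FF_q$. Let $\varphi$ be the product of their $q$-Frobenius with the identity of $\Spd C$. It increases $r$ by $1$. It covers the automorphism $a\mapsto a^q$ of $\BB_C$, which fixes $0$ and $1$. By Lemma \ref{lemm:Deligne}, it lifts to $X_L$, and
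\begin{equation}\label{eqn:torsor}
\varprojlim_LX^\circ_{L,C}\to X_C^\circ/\varphi^\ZZ
\end{equation}
is a $W_F/W_F^n$-torsor. At $0$ and $1$ it restricts to the usual torsors over $\Div^1_{F,C}$ and $\Div^1_{F',C}$, whose groups are identified by Deligne's isomorphism.

Let $c\subset\RR/\ZZ$ be finite and nonempty. Let $\pi_0(c)$ be the set of components of the complement of its preimage in $\RR$. Put
\[
D_{F,c}=\Div^1_{F,C}\setminus r^{-1}(c),\qquad
\BB_c=\{(a_\beta)_{\beta\in\pi_0(c)}\mid a_{\beta+1}=a_\beta^q\}\cong\BB_C^{|c|}.
\]
For $c\subset c'$ there is a diagonal embedding $\BB_c\subset\BB_{c'}$. Define
\[
Y_{c,c'}=\Bigl(\coprod_{\beta\in\pi_0(c')}\BB_c\times_{a_\beta,\BB_C}X_\beta\Bigr)\Big/\varphi^\ZZ\longrightarrow\BB_c.
\]
This is a family of type (b) in \S\ref{ssc:conf}. Frobenius identifies the rings $B^+$ for $\beta$ and $\beta+1$. So its Hecke stacks and constructible complexes do not depend on a choice of representatives $\beta$. The fiber of $Y_{c,c'}$ at $0$ is $D_{F,c'}$, and the fiber of its Hecke stack is the restriction of $\Hck^I_{F,C}$ to $D_{F,c'}^I$. The same holds at $1$ with $F'$.

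Order the pairs by $(c,c')\leq(d,d')$ if $d\subset c\subset c'\subset d'$. Then there is a natural map $Y_{d,d'}\to Y_{c,c'}$. The rings $B^+$, and hence the Hecke stacks, are compatible with pullback along it, because legs in disjoint annuli are disjoint. Strata map to strata, compatibly with their covers. Proposition \ref{prop:rigid} therefore gives monoidal equivalences
\begin{equation}\label{eqn:zigzag}
\cC_L^-(\Hck^I_{F,C}|_{D_{F,c'}^I})\xleftarrow{\ \sim\ }\cC_L^-(\Hck^I_{Y_{c,c'}})\xrightarrow{\ \sim\ }\cC_L^-(\Hck^I_{F',C}|_{D_{F',c'}^I}),
\end{equation}
natural in $(c,c')$, $I$ and $L$.

Let $\cC_L(F,I)\subset D(\Hck^I_{F,C})^\bd$ consist of the complexes that lie in $\cC_L^-$ over every $D_{F,c}^I$. Put $\cC^n(F,I)=\bigcup_L\cC_L(F,I)$.

\begin{prop}\label{prop:glue}
There are monoidal equivalences $\cC^n(F,I)\simeq\cC^n(F',I)$, natural in $I$ and compatible with Deligne's isomorphism. They preserve the vanishing of each cohomology sheaf on each stratum.
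\end{prop}
\begin{proof}
Take the limit of (\ref{eqn:zigzag}) over all pairs $(c,c')$. The projection $(c,c')\mapsto c'$ is initial. Indeed, for fixed $e$ the poset of pairs with $c'\subset e$ is contracted by
\[
(c,c')\leq(c,e)\geq(e,e).
\]
So the limit of the left-hand terms is their limit over $c'$ alone.

The open sets $D_{F,c}^I$ with $|c|=1$ cover $(\Div^1_{F,C})^I$; in fact any $|I|+1$ of them do. Their finite intersections are the $D_{F,c'}^I$. By descent, the limit is $\cC_L(F,I)$. The same holds on the right. Compatibility with Deligne's isomorphism follows by pulling back (\ref{eqn:torsor}) to the $Y_{c,c'}$. The last assertion holds already for (\ref{eqn:zigzag}).
\end{proof}

\subsection{Universally locally acyclic complexes}
It remains to recognize $\cS_F^n(I,\Lambda)$ inside $\cC^n(F,I)$. Put $S=(\Div^1_{F,C})^I$, and let $\mathrm{sw}$ be the involution of the Hecke stack given by inversion.

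\begin{lemm}\label{lemm:dual}
An object $\cF\in D(\Hck^I_{F,C})^\bd$ has left and right duals for convolution if and only if it is ULA. In that case both duals are $\mathrm{sw}^*\DD\cF$.
\end{lemm}
\begin{proof}
That ULA objects have these duals is shown in the proof of \cite[Proposition VI.8.2]{FS}. For the converse, we use the $2$-category of kernels over $S$ from \cite[\S IV.2]{FS}. We allow the Grassmannian $\Gr$ as an object, with kernels whose support is proper over both factors.

By base change, sending $\cF$ to the kernel $\cF(x^{-1}y)$ on $\Gr\times_S\Gr$ is monoidal. So a dualizable $\cF$ gives a left adjoint $\Gr\to\Gr$. Restriction to the base point is a left adjoint $\Gr\to S$. Their composite is therefore a left adjoint, and its kernel is $\cF|_\Gr$. This kernel and its right adjoint have bounded support. The unit and counit thus restrict to an adjunction on a bounded closed part of $\Gr$. By \cite[Theorem IV.2.23]{FS}, $\cF$ is ULA.
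\end{proof}

Let $\Omega(\cF)=\pi_{T*}\mathrm{CT}_B(\cF)\in D(S)$ be the constant term, pushed forward to the base. If $\cF$ is ULA, then $\Omega(\cF)$ is locally constant with perfect fibers \cite[Proposition VI.6.4]{FS}. Moreover, $\Omega(\DD\cF)$ is its dual, by \cite[Proposition IV.6.13]{FS} and conjugation by $w_0$. By \cite[Proposition IV.7.3]{FS}, the cohomology sheaves of $\Omega(\cF)$ come from representations of $W_F^I$ that are trivial on an open subgroup of the inertia group. These are the representations in the definition of $\cS_F^n(I,\Lambda)$.

\begin{lemm}\label{lemm:CT}
Let $U$ be open in a stratum of $S$ on which the pattern of coinciding legs is fixed. Let $\cW$ be a class of sheaves on $U$ closed under kernels, cokernels, extensions and Tate twists at each leg. Let $\cF$ be a bounded complex with bounded support. Then $\Omega(\cF)|_U$ has cohomology in $\cW$ if and only if all the complexes $[\mu]^*\cF$ on $U$ do.
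\end{lemm}
\begin{proof}
Over $U$, the complex $\Omega(\cF)$ is the direct sum of the compactly supported pushforwards of $\cF$ from the semi-infinite orbits $S_\nu$. For sufficiently dominant $\lambda$ we have
\[
S_\nu\cap\Gr_\mu=\xi^{-\lambda}\Gr_{\lambda+\nu}\cap\Gr_\mu.
\]
Indeed, the left side is contained in the right, and the left sides partition $\Gr_\mu$ while the right sides are disjoint. The right side is a fiber of the convolution map for two cells. By the proof of Lemma \ref{lemm:Tate}, with twists retained, its compactly supported cohomology is an extension of shifted Tate twists. Together with Lemma \ref{lemm:stab}(1), this proves the ``if'' direction.

The orbit $S_{w_0\mu}$ meets $\Gr_{\mu'}$ only if $\mu'\geq\mu$, and it meets $\Gr_\mu$ in one section. The converse follows by descending induction on $\mu$.
\end{proof}

\begin{prop}\label{prop:ULA}
Base change to $C$ identifies $\cS_F^n(I,\Lambda)$ with the full subcategory of objects of $\cC^n(F,I)$ that have left and right duals in $\cC^n(F,I)$.
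\end{prop}
\begin{proof}
Base change from $k$ to $C$ is fully faithful on every small v-stack \cite[Theorem 19.5]{Sch}. Let $\cF$ be ULA over $C$. Apply Lemma \ref{lemm:CT} to the class of sheaves that come from $k$. It shows that the cohomology sheaves of $\cF$ on every stratum come from $k$. Hence so does $\cF$, and the ULA categories over $k$ and $C$ agree.

We claim that a ULA complex $\cF$ lies in $\cS_F^n(I,\Lambda)$ if and only if it lies in $\cC^n(F,I)$. Apply Lemma \ref{lemm:CT} on the strata of $D_{F,c}^I$, to the class of sheaves that are unipotent on $\wt U$. If $\cF\in\cS_F^n(I,\Lambda)$, the cohomology of $\Omega(\cF)$ is constant on these covers for some $L$ of level $n$. So $\cF\in\cC_L(F,I)$.

Conversely, let $\cF\in\cC_L(F,I)$. Choose a finite Galois extension $L_1\supset L$ of $\breve F$ that trivializes the inertia action on the cohomology of $\Omega(\cF)$. Let $U$ be a stratum with all legs distinct. Its cover for $L_1$ is connected, by Lemma \ref{lemm:base} for the constant family. So $\Gal(L_1/L)^I$ acts unipotently on the cohomology. The pro-$p$ group $(W_F^n)^I$ acts through it, and therefore acts trivially. This proves the claim.

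The category $\cS_F^n(I,\Lambda)$ is stable under $\DD$, since the invariants of a pro-$p$ group form a direct summand compatible with duality. The category $\cC^n(F,I)$ is stable under $\mathrm{sw}^*$. Now apply Lemma \ref{lemm:dual}.
\end{proof}

\begin{thm}\label{thm:mainbody}
For every coefficient ring $\Lambda$ in the introduction, there are monoidal equivalences $\cS_F^n(I,\Lambda)\simeq\cS_{F'}^n(I,\Lambda)$, natural in $I$. They are compatible with Deligne's isomorphism and preserve flat perverse sheaves.
\end{thm}
\begin{proof}
For torsion $\Lambda$, combine Propositions \ref{prop:glue} and \ref{prop:ULA}. By \cite[Propositions VI.7.4 and VI.7.7]{FS}, a ULA complex is flat perverse if and only if it and its dual lie in ${}^pD^{\leq0}$. This is a vanishing condition on cohomology sheaves along the strata, so it is preserved. All the functors in (\ref{eqn:zigzag}) commute with extension of scalars. The other coefficient rings follow by passing to the limit.
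\end{proof}

\section{Two legs determine the ramification filtration}
In this section $\Lambda=\Qlb$, and $F,F'$ are not assumed to be close. The idea is that the numbers $i(\gamma)$ are linking numbers between the graphs of Galois automorphisms. A topological model is the theorem of Longoni and Salvatore \cite{LS} that configuration spaces distinguish homotopy equivalent lens spaces.

\subsection{A cup product formula}
Let $U$ be the complement of the diagonal in $(\Div_F^1)^2$. All representations $V$ of $W_F$ below have finite image. Call $V$ \emph{pure of slope $v\geq0$} if it has no $W_F^v$-invariants and $W_F^{v'}$ acts trivially for $v'>v$. Every ramified irreducible representation is pure. The tensor product of pure representations of distinct slopes is pure of the larger slope.

Let $\epsilon$ generate $H^1(W_F,\Lambda)$, and let $\kappa\in H^1(W_F,\Lambda(1))$ be the Kummer class of $\pi$. We pull them back to $(\Div_F^1)^2$ from the first factor. We have
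\[
\bigoplus_{i,m}H^i(W_F,\End(V)(m))=\End_{W_F}(V)\otimes\textstyle\bigwedge(\epsilon,\kappa).
\]
Local systems on powers of $\Div_F^1$ have the same cohomology as the corresponding representations \cite[\S IV.7]{FS}. Suppose that $V$ has no inertia invariants. Then $V(m_1)\boxtimes V^\vee(m_2)$ has no cohomology on $(\Div_F^1)^2$. So the residue along the diagonal is an isomorphism
\begin{equation}\label{eqn:res}
H^i(U,V(m_1)\boxtimes V^\vee(m_2))\cong H^{i-1}(W_F,\End(V)(m_1+m_2-1)).
\end{equation}
For $m_1+m_2=1$ and $\phi\in\End_{W_F}(V)$, let $\delta_\phi$ be the class of degree one with residue $\phi$. We suppress $m_1,m_2$ from the notation.

\begin{lemm}\label{lemm:cup}
Fix a finite Galois extension $L/\breve F$ with group $\Gamma$. There is a constant $c\neq0$ with the following property. Let $V,V'$ be pure of slopes $v,v'$, with inertia acting through $\Gamma$. Assume that $V\otimes V'$ has no inertia invariants. Then
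\[
\delta_\phi\,\delta_{\phi'}=c\,(v-v')\,\delta_{\phi\otimes\phi'}\,\kappa
\]
for all $\phi\in\End_{W_F}(V)$ and $\phi'\in\End_{W_F}(V')$.
\end{lemm}
\begin{proof}
Let $Y\subset\Spd L\times\Spd C$ be the preimage of an annulus of length less than $1$. It is a $\Gamma$-torsor over an open subset of $\Div^1_{F,C}$. Let $\kappa_L$ be the Kummer class of a uniformizer $s$ of $L$. By Lemma \ref{lemm:retract}, $H^*(Y,\Lambda)=\Lambda\oplus\Lambda\kappa_L$. We have $\kappa=|\Gamma|\kappa_L$, so $\Gamma$ acts trivially on this cohomology. By (\ref{eqn:res}), it suffices to compare the residues of the two sides after pullback to $Y^2$, where the Tate twists are trivial.

The preimage of the diagonal in $Y^2$ is the disjoint union of the graphs $Z_\gamma$ of the elements $\gamma\in\Gamma$. Let $\delta$ be the class defined after Lemma \ref{lemm:xi}, for the disc $\cO_L$. Its residue along $Z_1$ is a nonzero constant $c_0$, by the proof of Proposition \ref{prop:smooth}. Changing $s$ multiplies $\theta_x(\xi_y)$ by an element of the $\ell$-divisible group $\cO_L^\times$. So $\delta$ is invariant under the diagonal action of $\Gamma$.

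Thus $\Gamma\times\Gamma$ permutes the classes $\delta^\gamma=(\gamma\times1)^*\delta$, and $\delta^\gamma$ is singular only along $Z_\gamma$. The formula for $\xi_x$ gives $\theta_{\gamma x}(\xi_x)=\theta_x(\gamma^*s-s)$. Hence
\begin{equation}\label{eqn:link}
\delta^\gamma|_{Z_1}=i(\gamma)\kappa_L\qquad(\gamma\neq1).
\end{equation}

Trivialize $V\boxtimes V^\vee$ on $Y^2$ as $\End(V)$. The pullback of $\delta_\phi$ is $c_0^{-1}\sum_\gamma\gamma^{-1}\phi\cdot\delta^\gamma$. Indeed, both classes are invariant under $\Gamma\times\Gamma$ and have the same residues, and $H^1(Y^2,\End V)$ has no invariants. Since $\delta^2=0$, formula (\ref{eqn:link}) shows that the residue of $\delta_\phi\delta_{\phi'}$ along $Z_1$ is, up to a fixed sign,
\[
c_0^{-1}\sum_{\gamma\neq1}i(\gamma)\bigl((1-\gamma)\phi\otimes\phi'-\phi\otimes(1-\gamma)\phi'\bigr)\kappa_L.
\]
Here we used $i(\gamma)=i(\gamma^{-1})$. In terms of the lower ramification groups,
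\[
\sum_{\gamma\neq1}i(\gamma)(1-\gamma)=\sum_{j\geq0}\sum_{\gamma\in\Gamma_j}(1-\gamma).
\]
The inner sum acts on $V$ by $|\Gamma_j|$ if $\Gamma_j$ acts nontrivially, and by $0$ otherwise. So the whole sum acts by $|\Gamma|(1+v)$. The residue is therefore $\pm c_0^{-1}(v-v')(\phi\otimes\phi')\kappa$, as required.
\end{proof}

\subsection{Extensions of the unit object}
In the category with two legs, put
\[
\cE(V)=\bigoplus_{i,m}\Hom\bigl(\mathbf1,(V(m)\boxtimes V^\vee)\otimes\mathbf1[i]\bigr).
\]
This is the cohomology of $\mathcal B=[(\Div_F^1)^2/L^+G]$ with the indicated coefficients. Convolution induces the cup product $\cE(V)\otimes\cE(V')\to\cE(V\otimes V')$. Let $H$ be the polynomial ring of characteristic classes of $G$, and let $J$ be the kernel of the multiplication $H\otimes H\to H$.

\begin{lemm}\label{lemm:Ext}
If $V$ has no inertia invariants, restriction to $U$ is injective on $\cE(V)$. Together with (\ref{eqn:res}), it gives
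\[
\cE(V)\cong J\otimes\End_{W_F}(V)\otimes\textstyle\bigwedge(\epsilon,\kappa).
\]
\end{lemm}
\begin{proof}
Evaluation at the two legs maps $\mathcal B$ to the classifying stack of $G\times G$ over $(\Div_F^1)^2$. Up to pro-unipotent groups, this map is an isomorphism over $U$, and over the diagonal it is induced by the diagonal embedding $G\to G\times G$. By (\ref{eqn:res}), the cohomology of $\mathcal B|_U$ is $H\otimes H\otimes\End_{W_F}(V)\otimes\bigwedge(\epsilon,\kappa)$.

The jet groups are smooth, so both stacks have Gysin sequences along the diagonal, and these are compatible. The residue map for $\mathcal B$ is therefore induced by the multiplication $H\otimes H\to H$. It is surjective, so $\cE(V)$ is its kernel.
\end{proof}

\begin{thm}\label{thm:convbody}
Let $G\neq1$ and $n\in\{1,2,\ldots,\infty\}$. Let $\alpha\colon W_F/W_F^n\cong W_{F'}/W_{F'}^n$ be an isomorphism of topological groups. Suppose that there are exact linear monoidal equivalences $\cS_F^n(I,\Qlb)\simeq\cS_{F'}^n(I,\Qlb)$ for $|I|\leq2$, natural in $I$ and compatible with $\alpha$. Then $\alpha$ preserves the upper ramification filtration.
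\end{thm}
\begin{proof}
The map $\alpha$ preserves inertia, which is the maximal compact subgroup. It preserves the cyclotomic character, which is the action on the maximal pro-$\ell$ quotient of inertia. So the equivalences identify the bigraded groups $\cE(V)$ and their products. They preserve $\kappa$ up to a scalar, since it spans $\Hom(\mathbf1,\mathbf1(1)[1])$ for one leg.

Let $V_i$ be ramified irreducible representations of $W_F/W_F^n$, with slopes $v_i$ for $F$ and $v_i'$ for $F'$. As $G\neq1$, we have $J\neq0$. Choose nonzero elements $x_i\in\cE(V_i)$ of the lowest cohomological degree. By Lemma \ref{lemm:Ext}, they have the form $f_i\delta_{\mathrm{id}}$ with $0\neq f_i\in J$. The same is true of their images for $F'$.

Suppose $v_1\neq v_2$. Then $V_1\otimes V_2$ has no inertia invariants, and $x_1x_2\neq0$ by Lemma \ref{lemm:cup}. The same lemma for $F'$ gives $v_1'\neq v_2'$. By symmetry, there is a bijection $\eta$ between the two sets of slopes with $v_i'=\eta(v_i)$. It is increasing, as one sees from the slopes of the constituents of $V_1\otimes V_2$.

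Now let $v_1<v_2<v_3$. By Lemma \ref{lemm:cup}, there are elements $y_2,y_3$ with $x_1x_i=y_i\kappa$. They are unique up to multiples of $\kappa$. Such a change does not affect $y_2x_3$ or $y_3x_2$, since a product of two classes $\delta_\phi$ is divisible by $\kappa$ and $\kappa^2=0$. After reordering the tensor factors, Lemma \ref{lemm:cup} gives
\begin{align*}
y_2x_3&=c^2(v_1-v_2)(v_2-v_3)f_1f_2f_3\,\delta_{\mathrm{id}}\kappa,\\
y_3x_2&=c^2(v_1-v_3)(v_3-v_2)f_1f_2f_3\,\delta_{\mathrm{id}}\kappa.
\end{align*}
These elements are nonzero, and
\[
y_3x_2=-\frac{v_3-v_1}{v_2-v_1}\,y_2x_3.
\]
This relation is unchanged when $\kappa$ is rescaled, so the equivalence preserves it. Hence $\eta$ preserves ratios of differences. The least slope is $0$ on both sides, so $\eta(v)=\lambda v$ for some $\lambda>0$.

If $n$ is finite, both sets of slopes have supremum $n$: characters of a tame extension of ramification index $e$ give the slope $n-1/e$. If $n=\infty$, the least positive slope of a character is $1$ on both sides. In either case $\lambda=1$. The slopes of the irreducible representations determine the filtration.
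\end{proof}

\begin{cor}\label{cor:sharp}
Let $G\neq1$.
\begin{enumerate}
\item If equivalences as in Theorem \ref{thm:convbody} exist for $n=\infty$, then $F\cong F'$.
\item Let $n\geq1$ and $p>n+1$. The fields $F=\mathbb Q_p(p^{1/n})$ and $F'=\FF_p((t))$ are $n$-close, but no such equivalences exist at level $n+1$.
\end{enumerate}
\end{cor}
\begin{proof}
In (1), $\alpha$ extends to an isomorphism of absolute Galois groups that preserves the ramification filtrations. The fields have the same characteristic, since $F^\times/F^{\times p}$ is finite exactly in characteristic $0$. By the theorems of Mochizuki \cite{Moc} and Abrashkin \cite{Abr}, such a filtered isomorphism comes from an isomorphism of fields.

For (2), suppose that there is a filtered isomorphism at level $n+1$. Choose $e$ prime to $p$ with $(e-1)(p-1)>en$. Let $E/F$ be totally ramified of degree $e$, and let $E'/F'$ be the corresponding extension. Local class field theory gives an isomorphism
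\[
E^\times/U_E^{e(n+1)}\cong E'^\times/U_{E'}^{e(n+1)}
\]
that preserves the filtrations by higher unit groups. Since $v_E(p)=en$, we have $(U_E^{e-1})^p=U_E^{e(n+1)-1}$, which is nontrivial in the left-hand group. But $(U_{E'}^{e-1})^p\subset U_{E'}^{p(e-1)}$ is trivial in the right-hand group, because $p(e-1)\geq e(n+1)$. This is a contradiction.
\end{proof}

\end{document}
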